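\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newcommand{\cT}{\mathscr{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Df}{\sD^{\operatorname{f}}}
\newcommand{\opp}{\operatorname{op}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Hm}[1]{\operatorname{H}_{\fm}^{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Lt}{\overset{\mathrm{L}}{\otimes}_A}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Notation}[Lemma]{Notation}

\begin{document}

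\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Duality for cochain DG algebras: a short proof]
{A short proof of duality for cochain DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of J\o rgensen's duality between DG left- and
right-modules with finitely generated cohomology over a connected
cochain DG algebra.

The proof uses no spectral sequence, endomorphism DG algebra, or
completion functor.  Its main step modifies a DG module so that the
local cohomology of its cohomology drops by one degree.  After finitely
many steps, the cohomology of the section functor can be read off as a
torsion submodule.

The method also recovers the application to semi-free resolutions, and
it shows that the compact DG modules assumed to exist in the original
theorem are not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
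\section{Introduction}
\label{sec:introduction}

This paper gives new proofs of the three main results of
J\o rgensen's paper \cite{J}, of which the central one is the duality
in Theorem B below.

\begin{Setup}
We fix a field $k$ and a DG $k$-algebra $A$ which is a connected
cochain algebra: $A^j = 0$ for $j < 0$ and $A^0 = k$.  The quotient of
$A$ by its elements of positive degree is a DG bimodule, written $k$.
\end{Setup}

Let $\Gamma$ and $\Gamma^{\opp}$ be right-adjoint to the inclusions of
the localizing subcategories $\langle {}_Ak \rangle \subseteq \sD(A)$
and $\langle k_A \rangle \subseteq \sD(A^{\opp})$.  Two hypotheses
appear in \cite{J}.
\begin{enumerate}
  \item[(K)] There are compact objects $K \in \sD(A)$ and
  $L \in \sD(A^{\opp})$ with
  \begin{align*}
    \langle K \rangle &= \langle {}_Ak \rangle, &
    \RHom_A(K,A) &\in \langle k_A \rangle, \\
    \langle L \rangle &= \langle k_A \rangle, &
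    \RHom_{A^{\opp}}(L,A) &\in \langle {}_Ak \rangle.
  \end{align*}

  \item[(N)] The graded algebra $\Ho(A)$ is noetherian and has a
  balanced dualizing complex.
\end{enumerate}
The following are Theorems A, B, and C of \cite{J}, with the same
hypotheses; see Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}.

\begin{ThmA}
Under {\rm (K)}, some DG $A$-bimodule $F$ satisfies both
$\Gamma \simeq F \Lt -$ and $\Gamma^{\opp} \simeq - \Lt F$.
\end{ThmA}

\begin{ThmB}
Assume {\rm (K)} and {\rm (N)}, and put $D = \Hom_k(F,k)$.  The functors
\[
  \xymatrix{
    \Df(A) \ar[rrr]<1ex>^-{\RHom_A(-,D)}
    & & & \Df(A^{\opp}) \ar[lll]<1ex>^-{\RHom_{A^{\opp}}(-,D)}
           }
\]
are mutually quasi-inverse dualities, where $\Df$ indicates finitely
generated cohomology.
\end{ThmB}

\begin{ThmC}
Assume {\rm (K)} and {\rm (N)}.  If some semi-free resolution of
${}_Ak$ has its generators in degrees bounded above, then every
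$M \in \Df(A)$ has such a resolution.
\end{ThmC}

With one further argument the method gives more; see Theorem
\ref{thm:D}.

\begin{ThmD}
The conclusions of Theorems A, B, and C hold under {\rm (N)} alone.
\end{ThmD}

The difficulty in Theorem B is to show that $\Hom_k(\Gamma M,k)$ has
finitely generated cohomology when $M$ does.  In \cite{J} this rests on
Shamir's non-commutative version \cite{S2} of the Greenlees spectral
sequence \cite{G}, on Boardman's convergence theory \cite{Bo}, and on an
identification of the abutment.  The bimodule $F$ is obtained there
from the Morita theory of Dwyer and Greenlees \cite{DG}, applied once
on each side.

We argue as follows.  Map $M$ to a DG module with torsion-free
injective cohomology so that exactly the torsion of $\Ho(M)$ is killed,
and replace $M$ by the fibre.  This leaves $\Gamma M$ unchanged and
moves the local cohomology of $\Ho(M)$ down by one degree.  After
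finitely many repetitions only torsion remains, and that torsion is
$\Ho(\Gamma M)$.  As for $F$, we define it in one step, by applying the
section functor of the enveloping algebra $A^e$ to $A$.

The outside results used are the existence of Bousfield triangles,
Brown representability, two standard properties of the graded ring
$\Ho(A)$ which follow from (N), and, for Theorem C, the existence of
minimal semi-free resolutions.  Each is stated where it is needed.  No
result of \cite{J} is used in the proofs.

Several ideas are due to others.  For modules over a ring, alternately
dividing by torsion and passing to an injective hull is Shamir's
nullification construction \cite[sec.~3]{S1}, which generalizes
Benson's squeezed resolutions \cite{Be}.  The spectral sequence of
\cite{S2} is also based on torsion-free injectives, and Theorem
\ref{thm:tower}(i) takes the place of its convergence theorem.  Our
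change is to repeat the construction on the DG module itself, so that
an induction suffices.  Comparing the two sides through $A^e$ goes back
to Van den Bergh \cite[sec.~4]{VdB}.  Lemma \ref{lem:bounded}, the
outline of the biduality argument, and the estimate behind Theorem C
come from \cite{J}; they are proved again here.

We know of no later proof of Theorem B in its full generality.  Mao
\cite{M} treats homologically smooth $A$ with noetherian cohomology,
where $\Df(A)$ consists of compact objects and $\RHom_A(-,A)$ is a
duality.  Brown, Soto Levins, and Sridhar \cite{BSS} construct balanced
dualizing DG modules for bigraded DG algebras in non-positive
cohomological degrees.  They reduce by truncation to modules over
$\Ho^0(A)$, which is not possible here.

Section \ref{sec:cellular} contains preliminaries and Section
\ref{sec:tower} the main induction.  Theorems A and B are proved in
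Section \ref{sec:duality}, Theorem C in Section \ref{sec:regularity},
and Theorem D in Section \ref{sec:no_compact}.  Section
\ref{sec:examples} gives two examples.

\begin{Notation}
For a DG algebra $B$, the derived category of DG left-$B$-modules is
$\sD(B)$.  Right-modules are modules over $B^{\opp}$, and $A$-bimodules
are modules over $A^e = A \otimes_k A^{\opp}$, which is again a
connected cochain DG algebra.  An undecorated $\Hom$ is taken in the
derived category.

We write $\langle U \rangle$ for the smallest localizing subcategory
containing $U$, and $\cT^{\perp}$ for the objects which receive no
non-zero morphism from a class $\cT$.  The graded $k$-dual is
$(-)^{\vee}$.  The submodule of $M$ formed by the components of degree
at least $j$ is $M^{\geq j}$.  Triangles are always distinguished.
\end{Notation}

\section{Cellular and null DG modules}
\label{sec:cellular}

\begin{Remark}[Bousfield triangles]
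\label{rmk:Bousfield}
Let $B$ be a DG algebra and $U \in \sD(B)$.  Every $M \in \sD(B)$ lies
in a triangle
\[
  C \rightarrow M \rightarrow N
  \quad \mbox{with} \quad
  C \in \langle U \rangle, \;\; N \in \langle U \rangle^{\perp};
\]
see \cite[chs.~8 and 9]{N2} or \cite[sec.~7.2]{Kr}.  Any such triangle
exhibits $C \rightarrow M$ as the counit for the right-adjoint of the
inclusion $\langle U \rangle \subseteq \sD(B)$, so the triangle is
unique up to isomorphism.  An object $N$ is in
$\langle U \rangle^{\perp}$ precisely if $\RHom_B(U,N) = 0$.

When $B$ is a connected cochain DG algebra and $U = k$, we call the
objects of $\langle k \rangle$ \emph{cellular}, those of
$\langle k \rangle^{\perp}$ \emph{null}, and the triangle above the
\emph{cellular triangle} of $M$.  For $B = A$ its first term is
$\Gamma M$.  The functor $\Gamma$ fixes cellular objects and kills null
ones, and an object which is both cellular and null is zero.
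\end{Remark}

We also record the adjunction isomorphism
\begin{equation}
\label{equ:adjunction}
  \RHom_{A^e}(U \otimes_k V, Y)
  \cong \RHom_{A^{\opp}}(V, \RHom_A(U,Y))
\end{equation}
for $U \in \sD(A)$, $V \in \sD(A^{\opp})$, and $Y \in \sD(A^e)$.  Taking
$U = V = k$ shows that a bimodule which is null over $A$ is null over
$A^e$.

\begin{Lemma}
\label{lem:bounded}
Let $B$ be a connected cochain DG algebra and let $M \in \sD(B)$ have
$\Ho^j(M) = 0$ for $j > c$.  Then $M$ is isomorphic to a DG module which
vanishes in degrees above $c$, and $M$ is cellular.
\end{Lemma}

\begin{proof}
Choose a vector space complement $V$ to the cycles in $M^c$.  Since
$B^0 = k$, the subspace $V \oplus M^{\geq c+1}$ is a DG submodule.  It
is acyclic, and dividing by it proves the first claim.

Now suppose $M^{\geq c+1} = 0$.  Each $M^{\geq j}/M^{\geq j+1}$ is a
coproduct of copies of $\Sigma^{-j}k$, so each $M^{\geq j}$ is cellular.
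Hence so is their union $M$, which is their homotopy colimit.
\end{proof}

\section{A tower of torsion-free injectives}
\label{sec:tower}

\begin{Setup}
In this section (N) is assumed, but (K) is not.  Put $R = \Ho(A)$ and
$\fm = R^{\geq 1}$.  All $R$-modules are graded.  For a left-$R$-module
$X$, let $tX$ be its torsion submodule, consisting of the elements
killed by a power of $\fm$.  The right derived functors of $t$ are the
local cohomology functors $\Hm{i}$.

Call $X$ \emph{cofinite} if $X^{\vee}$ is a finitely generated
right-$R$-module.  Cofinite modules vanish in large degrees.  Since $R$
is noetherian, they are closed under submodules, quotients, and
extensions.

Besides the noetherian property, we need only the following
consequences of (N), and their right-handed versions; see
\cite[thms.~5.1 and 6.3]{VdB}.
\begin{enumerate}
  \item[(L1)] There is an integer $n \geq 0$ such that $\Hm{i} = 0$ for
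  $i > n$.

  \item[(L2)] If $X$ is finitely generated, then each $\Hm{i}(X)$ is
  cofinite.
\end{enumerate}
\end{Setup}

\begin{Remark}
\label{rmk:torsion}
As $R$ is noetherian, torsion modules are closed under submodules,
quotients, extensions, and coproducts.  So $X/tX$ is torsion-free, and
\[
  \cT = \{\, U \in \sD(A) \,|\, \Ho(U) \mbox{ is torsion} \,\}
\]
is a localizing subcategory.  It contains $k$, so objects of
$\cT^{\perp}$ are null.

The injective hull of a torsion-free module is clearly torsion-free.
The injective hull of a torsion module $T$ is torsion: for $x$ in the
hull, $Rx \cap T$ is finite dimensional, so for large $j$ the submodule
$(Rx)^{\geq j}$ meets $T$ trivially and is therefore zero.  Thus
$\Hm{i}(T) = 0$ for $i > 0$.  If $I$ is torsion-free and injective, then
$\Hm{i}(I) = 0$ for all $i \geq 0$.
\end{Remark}

\begin{Lemma}
\label{lem:Brown}
Each injective $R$-module $I$ is the cohomology of some
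$J \in \sD(A)$.  For any such $J$ and any $M \in \sD(A)$, cohomology
gives a bijection from $\Hom(M,J)$ to the set of degree zero
homomorphisms $\Ho(M) \rightarrow I$.
\end{Lemma}

\begin{proof}
Brown representability \cite[thm.~3.1]{N1} says that a contravariant
cohomological functor on $\sD(A)$ is representable if it sends
coproducts to products.  Apply it to the functor of degree zero
homomorphisms $\Ho(-) \rightarrow I$.  The representing object $J$ comes
with a universal homomorphism $\Ho(J) \rightarrow I$, which is seen to be
bijective by taking $M = \Sigma^jA$.  If also $\Ho(J') = I$, then the
identity of $I$ lifts to an isomorphism $J' \rightarrow J$.
\end{proof}

\begin{Definition}
A \emph{tower} for $M \in \sD(A)$ is a sequence of triangles
\[
  M_{s+1} \rightarrow M_s \rightarrow J_s \qquad (s \geq 0)
\]
with $M_0 = M$ such that, writing $X_s = \Ho(M_s)$, the module
$\Ho(J_s)$ is torsion-free and injective and
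$X_s \rightarrow \Ho(J_s)$ has kernel $tX_s$.
\end{Definition}

Towers exist: given $M_s$, use Lemma \ref{lem:Brown} to lift the map
from $X_s$ to the injective hull of $X_s/tX_s$.

\begin{Lemma}
\label{lem:step}
In a tower, there are exact sequences
\[
  0 \rightarrow \Sigma^{-1}\Hm{1}(X_s) \rightarrow tX_{s+1}
  \rightarrow tX_s \rightarrow \Sigma^{-1}\Hm{2}(X_s),
\]
and for $i \geq 1$ the module $\Hm{i}(X_{s+1})$ is a quotient of
$\Sigma^{-1}\Hm{i+1}(X_s)$.
\end{Lemma}

\begin{proof}
Let $Q$ be the cokernel of $X_s \rightarrow \Ho(J_s)$.  The long exact
cohomology sequence of the triangle breaks into
\begin{gather*}
  0 \rightarrow X_s/tX_s \rightarrow \Ho(J_s) \rightarrow Q
  \rightarrow 0, \\
  0 \rightarrow \Sigma^{-1}Q \rightarrow X_{s+1} \rightarrow tX_s
  \rightarrow 0.
\end{gather*}
By the first sequence and Remark \ref{rmk:torsion},
\[
  \Hm{i}(Q) \cong \Hm{i+1}(X_s/tX_s) \cong \Hm{i+1}(X_s)
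  \quad \mbox{for } i \geq 0.
\]
Substitute this into the long exact local cohomology sequence of the
second, and use that $\Hm{i}(tX_s) = 0$ for $i \geq 1$.
\end{proof}

\begin{Theorem}
\label{thm:tower}
Let $M \in \sD(A)$ and choose any tower for $M$.
\begin{enumerate}
  \item[(i)] There is a triangle $C \rightarrow M \rightarrow N$ with
  $\Ho(C) \cong tX_n$ and $N \in \cT^{\perp}$.

  \item[(ii)] If $M \in \Df(A)$, then this is the cellular triangle of
  $M$, and $\Ho(\Gamma M)$ is cofinite.
\end{enumerate}
\end{Theorem}

\begin{proof}
Iterating the last part of Lemma \ref{lem:step} gives surjections
\begin{equation}
\label{equ:drop}
  \Sigma^{-s}\Hm{i+s}(X_0) \twoheadrightarrow \Hm{i}(X_s)
  \quad \mbox{for } i \geq 1, \; s \geq 0.
\end{equation}

(i) For $s \geq n$, the left hand side of \eqref{equ:drop} vanishes by
(L1), so $tX_{s+1} \rightarrow tX_s$ is bijective by Lemma
\ref{lem:step}.  Moreover, $X_{s+1} \rightarrow X_s$ always has image
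$tX_s$, so the inverse system $(X_s/tX_s)$ has zero transition maps.
Hence, degree by degree,
\[
  \lim X_s \cong tX_n, \qquad {\lim}^1 X_s = 0.
\]
Let $C$ be the homotopy limit of the $M_s$, that is, the fibre of
$1 - \mathrm{shift}$ on $\prod_s M_s$.  For each $U \in \sD(A)$ there is
an exact sequence
\[
  0 \rightarrow {\lim}^1 \Hom(\Sigma U,M_s) \rightarrow \Hom(U,C)
  \rightarrow \lim \Hom(U,M_s) \rightarrow 0.
\]
Taking $U = \Sigma^jA$ shows that $C \rightarrow M_n$ maps $\Ho(C)$
isomorphically onto $tX_n$.

Next take $U \in \cT$.  There is no non-zero map from a torsion module
to a torsion-free one, so $\Hom(\Sigma^jU,J_s) = 0$ for all $j$ and $s$
by Lemma \ref{lem:Brown}.  Both inverse systems in the exact sequence
therefore consist of isomorphisms, and
$\Hom(U,C) \rightarrow \Hom(U,M)$ is bijective.  So the cone $N$ of
$C \rightarrow M$ is in $\cT^{\perp}$.

(ii) By (L2) and \eqref{equ:drop}, the modules $tX_0$ and
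$\Hm{1}(X_s)$ are cofinite.  By Lemma \ref{lem:step} and induction, so
is every $tX_s$, and hence so is $\Ho(C)$.  In particular $\Ho(C)$ is
bounded above, so $C$ is cellular by Lemma \ref{lem:bounded}.  Since $N$
is null, $C \cong \Gamma M$.
\end{proof}

\section{The bimodule $F$ and the duality}
\label{sec:duality}

\begin{Definition}
\label{def:F}
Let
\[
  F \rightarrow A \rightarrow Z
\]
be the cellular triangle of $A$ in $\sD(A^e)$, and put $D = F^{\vee}$.
\end{Definition}

This definition is left-right symmetric and needs neither (K) nor (N).
Restriction to one side preserves $k$, triangles, and coproducts, so $F$
is cellular over $A$ and over $A^{\opp}$.  Each $M \in \sD(A)$ lies in
$\langle A \rangle$, so $F \Lt M$ lies in $\langle {}_AF \rangle$ and is
cellular.  Likewise $N \Lt F$ is cellular for each
$N \in \sD(A^{\opp})$.

The next result is Theorem A.

\begin{Theorem}
\label{thm:A}
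Assume {\rm (K)}.  For $M \in \sD(A)$ and $N \in \sD(A^{\opp})$, the
cellular triangles are
\[
  F \Lt M \rightarrow M \rightarrow Z \Lt M, \qquad
  N \Lt F \rightarrow N \rightarrow N \Lt Z.
\]
In particular, $\Gamma \simeq F \Lt -$ and
$\Gamma^{\opp} \simeq - \Lt F$.
\end{Theorem}

\begin{proof}
By symmetry it is enough to show that $Z \Lt M$ is null.  Put
$K^* = \RHom_A(K,A)$.  Compactness gives
$\RHom_A(K,-) \simeq K^* \Lt -$.  Consider the DG right-module
\[
  W = \RHom_A(K,Z) \cong K^* \Lt Z.
\]
The bimodule $K \otimes_k k$ is cellular over $A^e$ because $K$ is
cellular over $A$.  So \eqref{equ:adjunction} gives
$\RHom_{A^{\opp}}(k,W) = 0$, and $W$ is null.  But $W$ is also cellular,
being the cone of the morphism $K^* \Lt F \rightarrow K^*$ between
cellular objects.  Thus $W = 0$, and
\[
  \RHom_A(K, Z \Lt M) \cong W \Lt M = 0.
\]
As $\langle K \rangle = \langle {}_Ak \rangle$, this says that
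$Z \Lt M$ is null.
\end{proof}

Taking $N = k_A$, which is cellular, gives
\begin{equation}
\label{equ:kZ}
  k \Lt Z = 0.
\end{equation}
We can now prove Theorem B.

\begin{Theorem}
\label{thm:B}
Assume {\rm (K)} and {\rm (N)}.  Then $\RHom_A(-,D)$ and
$\RHom_{A^{\opp}}(-,D)$ restrict to mutually quasi-inverse dualities
between $\Df(A)$ and $\Df(A^{\opp})$.
\end{Theorem}

\begin{proof}
By adjunction and Theorem \ref{thm:A}, the two functors are
\[
  (F \Lt -)^{\vee} \simeq \Gamma(-)^{\vee}, \qquad
  (- \Lt F)^{\vee} \simeq \Gamma^{\opp}(-)^{\vee}.
\]
They preserve finite generation of cohomology by Theorem
\ref{thm:tower}(ii) and its right-handed version.

Let $M \in \Df(A)$.  Dualizing its cellular triangle gives a triangle
\[
  (Z \Lt M)^{\vee} \rightarrow M^{\vee} \rightarrow (\Gamma M)^{\vee}.
\]
The first term is null, because by \eqref{equ:kZ},
\[
  \RHom_{A^{\opp}}(k,(Z \Lt M)^{\vee}) \cong (k \Lt Z \Lt M)^{\vee} = 0.
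\]
The second term has cohomology bounded above, so it is cellular by
Lemma \ref{lem:bounded}.  Applying $\Gamma^{\opp}$ therefore gives
isomorphisms
\[
  \Gamma^{\opp}((\Gamma M)^{\vee}) \cong \Gamma^{\opp}(M^{\vee})
  \cong M^{\vee},
\]
natural in $M$.  Each $\Ho^j(M)$ is finite dimensional, so dualizing
once more gives natural isomorphisms
\[
  \big( \Gamma^{\opp}((\Gamma M)^{\vee}) \big)^{\vee}
  \cong M^{\vee\vee} \cong M.
\]
Exchanging left and right treats the other composite.
\end{proof}

\begin{Remark}
Our $F$ agrees with the bimodule of \cite{J}.  Indeed, let
$F' \rightarrow A$ be any morphism in $\sD(A^e)$ whose restriction to
$\sD(A)$ is the counit $\Gamma A \rightarrow A$.  Its cone is null over
$A$, hence over $A^e$, so $F \rightarrow A$ lifts to
$F \rightarrow F'$.  By Theorem \ref{thm:A} and uniqueness of the
counit, the lift is an isomorphism in $\sD(A)$, hence in $\sD(A^e)$.

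The bimodule built from $K$ in \cite{J} comes with such a morphism.  So
under (K) the dualizing DG module is independent of the choice of $K$,
a question raised in the last remark of \cite{J}.
\end{Remark}

\section{An application to semi-free resolutions}
\label{sec:regularity}

A semi-free DG $A$-module $G$ is \emph{minimal} if
$\partial G \subseteq A^{\geq 1}G$.  Every DG module with cohomology
bounded below has a minimal semi-free resolution
\cite[prop.~2.4]{MW}.  The following proves Theorem C with an explicit
bound.

\begin{Theorem}
\label{thm:C}
Assume {\rm (K)} and {\rm (N)}, and suppose that ${}_Ak$ has a
semi-free resolution with generators in degrees at most $r$.  Let
$M \in \Df(A)$.  There is an integer $c$ with $\Ho^j(\Gamma M) = 0$ for
$j > c$, and for any such $c$ the generators of a minimal semi-free
resolution of $M$ have degrees at most $r + c$.
\end{Theorem}

\begin{proof}
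The integer $c$ exists by Theorem \ref{thm:tower}(ii).  By Lemma
\ref{lem:bounded} we can represent $\Gamma M$ by a DG module $Y$ which
vanishes above degree $c$.

Computing with the given resolution shows that $\Ho(k \Lt k)$ vanishes
above degree $r$.  Let $P$ be any semi-free resolution of $k_A$.  The
complex $P \otimes_A Y$ is the union of the subcomplexes
$P \otimes_A Y^{\geq j}$, which are zero for $j > c$.  Their successive
quotients are coproducts of copies of $\Sigma^{-j}(P \otimes_A k)$ with
$j \leq c$.  Hence $\Ho(k \Lt \Gamma M)$ vanishes above degree $r + c$.

Let $G$ be a minimal semi-free resolution of $M$.  By \eqref{equ:kZ},
\[
  k \otimes_A G \cong k \Lt M \cong k \Lt \Gamma M.
\]
The complex $k \otimes_A G$ has zero differential, and the generators of
$G$ form a basis of it.  So they have degrees at most $r + c$.
\end{proof}

\section{Removing the compactness hypothesis}
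\label{sec:no_compact}

Hypothesis (K) entered Theorems \ref{thm:B} and \ref{thm:C} only
through the conclusion of Theorem \ref{thm:A}.  Theorem D is therefore a
consequence of the following.

\begin{Theorem}
\label{thm:D}
Assume {\rm (N)}.  Then the conclusion of Theorem \ref{thm:A} holds.
Moreover, a DG module is cellular if and only if its cohomology is
torsion.
\end{Theorem}

\begin{proof}
We first show that $\cT^{\perp}$ is closed under coproducts.  In the
triangle of Theorem \ref{thm:tower}(i) we have $C \in \cT$ and
$N \in \cT^{\perp}$.  So $M \in \cT^{\perp}$ precisely if $C = 0$, that
is, precisely if $tX_n = 0$.  This criterion holds for every tower for
$M$, and $n$ does not depend on $M$.  The functors $\Ho$ and $t$ commute
with coproducts, and coproducts of injective $R$-modules are injective
because $R$ is noetherian.  Hence a coproduct of towers is a tower for
the coproduct, and the claim follows.

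Next we show that ${}_AZ \in \cT^{\perp}$.  Apply Remark
\ref{rmk:Bousfield} in $\sD(A^e)$ with $U = k \otimes_k A$ to get a
triangle
\[
  F' \rightarrow A \rightarrow Z'.
\]
Over $A$, the module $U$ is a coproduct of suspensions of $k$, so $F'$
is cellular over $A$.  By \eqref{equ:adjunction},
$\RHom_A(k,Z') \cong \RHom_{A^e}(U,Z') = 0$.  Thus the triangle restricts
to the cellular triangle of ${}_AA$.  By Theorem \ref{thm:tower}, we
have ${}_AZ' \in \cT^{\perp}$ and $\Ho(F')$ is bounded above.  Then $F'$
is cellular over $A^e$ by Lemma \ref{lem:bounded}, while $Z'$ is null
over $A^e$ because it is null over $A$.  So this is the triangle of
Definition \ref{def:F}, and $Z \cong Z'$.

It follows that the $M$ with $Z \Lt M \in \cT^{\perp}$ form a localizing
subcategory which contains $A$.  It is therefore all of $\sD(A)$, and
$Z \Lt M$ is always null.  This and the same argument over $A^{\opp}$
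give the conclusion of Theorem \ref{thm:A}.

Finally, cellular objects lie in $\cT$.  Conversely, if $M \in \cT$,
then the cone $Z \Lt M$ of $F \Lt M \rightarrow M$ lies in both $\cT$
and $\cT^{\perp}$.  It is therefore zero, and $M$ is cellular.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{Example}
Let $A = k[x]$ with $x$ of positive degree and $\partial = 0$, so that
$n = 1$.  The graded module $k[x,x^{-1}]$ is torsion-free and injective,
and a tower for $A$ starts with
\[
  \Sigma^{-1}\big( k[x,x^{-1}]/k[x] \big) \rightarrow A
  \rightarrow k[x,x^{-1}].
\]
The first term $M_1$ has torsion cohomology, so we can take $J_s = 0$
for $s \geq 1$.  Hence $\Gamma A \cong M_1$, in agreement with the
computation in \cite{J}.
\end{Example}

\begin{Example}
By Theorem D, to apply the results one only has to inspect the graded
ring $\Ho(A)$.  Condition (N) holds if $\Ho(A)$ is finite dimensional.
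It also holds if $\Ho(A)$ is a graded quotient of a noetherian AS regular
algebra, by \cite[cor.~4.14]{Y}, \cite[thm.~8.3]{AZ}, and
\cite[thm.~6.3]{VdB}.  The second class contains all graded commutative
noetherian connected algebras.

This covers the three families of examples in \cite{J}, and no Koszul
complex or other compact DG module has to be constructed.  We do not
know whether (N) implies (K).
\end{Example}

\begin{thebibliography}{99}

\bibitem{AZ}
M.~Artin and J.~J.~Zhang, \emph{Noncommutative projective schemes},
Adv.\ Math.\ \textbf{109} (1994), 228--287.

\bibitem{Be}
D.~J.~Benson, \emph{An algebraic model for chains on
$\Omega BG^{\wedge}_p$}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{361} (2009),
2225--2242.

\bibitem{Bo}
J.~M.~Boardman, \emph{Conditionally convergent spectral sequences},
Contemp.\ Math.\ \textbf{239} (1999), 49--84.

\bibitem{BSS}
M.~K.~Brown, A.~J.~Soto Levins, and P.~Sridhar, \emph{Existence of
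balanced dualizing dg-modules}, arXiv:2506.02398.

\bibitem{DG}
W.~G.~Dwyer and J.~P.~C.~Greenlees, \emph{Complete modules and torsion
modules}, Amer.\ J.\ Math.\ \textbf{124} (2002), 199--220.

\bibitem{G}
J.~P.~C.~Greenlees, \emph{Commutative algebra in group cohomology},
J.\ Pure Appl.\ Algebra \textbf{98} (1995), 151--162.

\bibitem{J}
P.~J\o rgensen, \emph{Duality for cochain DG algebras}, arXiv:1012.3888.

\bibitem{Kr}
H.~Krause, \emph{Localization theory for triangulated categories}, in
``Triangulated categories'', London Math.\ Soc.\ Lecture Note Ser.\ 375,
Cambridge University Press, 2010, 161--235.

\bibitem{M}
X.-F.~Mao, \emph{Homologically smooth connected cochain DGAs},
arXiv:2407.14803.

\bibitem{MW}
X.-F.~Mao and Q.-S.~Wu, \emph{Homological invariants for connected DG
algebras}, Comm.\ Algebra \textbf{36} (2008), 3050--3072.

\bibitem{N1}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's
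techniques and Brown representability}, J.\ Amer.\ Math.\ Soc.\
\textbf{9} (1996), 205--236.

\bibitem{N2}
A.~Neeman, ``Triangulated categories'', Ann.\ of Math.\ Stud.\ 148,
Princeton University Press, 2001.

\bibitem{S1}
S.~Shamir, \emph{Colocalization functors in derived categories and
torsion theories}, arXiv:0910.4724.

\bibitem{S2}
S.~Shamir, \emph{A colocalization spectral sequence}, arXiv:0910.5251.

\bibitem{VdB}
M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over
non-commutative graded and filtered rings}, J.\ Algebra \textbf{195}
(1997), 662--679.

\bibitem{Y}
A.~Yekutieli, \emph{Dualizing complexes over noncommutative graded
algebras}, J.\ Algebra \textbf{153} (1992), 41--84.

\end{thebibliography}

\end{document}
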